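\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\clsp}{\operatorname{\overline{span}}}
\newcommand{\Ad}{\operatorname{Ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable Isomorphism of Graded $C^*$-algebras]{Stable Isomorphism of Graded $C^*$-algebras and Cartan Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
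We prove a Brown--Green--Rieffel theorem for $\sigma$-unital $C^*$-algebras graded by an arbitrary discrete group. We then incorporate Cartan subalgebras with arbitrary spectra, by allowing the diagonal of the compact operators to vary over the spectrum. These results extend the three stabilisation theorems of Quigg, Ruiz and Sims. Lastly, we show that the variation is unavoidable: the Morita equivalence class of a separable Cartan pair is a single stable isomorphism class if the spectrum is totally disconnected, and contains continuum many otherwise.
\end{abstract}

\maketitle

\section{Introduction}

We investigate when a Morita equivalence between $C^*$-algebras graded by a discrete group $\Gamma$ can be turned into a stable isomorphism that respects both the gradings and given abelian subalgebras. Quigg, Ruiz and Sims \cite{QRS} recently proved three graded versions of the Brown--Green--Rieffel theorem \cite{BGR}. The first treats homogeneous Morita equivalence of $\sigma$-unital algebras. The second treats general graded Morita equivalence, for unital algebras and countable groups. The third incorporates abelian subalgebras, for homogeneous equivalence of separable algebras, and requires the subalgebras to have totally disconnected spectra.

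We first attach an equivalence relation and a stabilisation to each subgroup of $\Gamma$, and show that they match for all $\sigma$-unital algebras and all discrete groups (Theorem~\ref{thm-graded}). The trivial subgroup gives homogeneous equivalence, and the whole group gives graded equivalence. The gradings need not be topological.

Our main theorem (Theorem~\ref{thm-pairs}) does the same in the presence of a regular abelian subalgebra $D$, with no condition on its spectrum. The point is to replace the constant diagonal $D\otimes\Cc$ of $D\otimes\Kk$ by a field of diagonals over $\widehat D$. When one of the two spectra is totally disconnected the fields can be taken constant, so we also obtain the third theorem of \cite{QRS} without separability, and its counterpart for inhomogeneous equivalences.

Earlier diagonal-preserving stabilisation theorems use the constant diagonal. Carlsen, Ruiz and Sims \cite{CRS} proved one for ample groupoids, and Matsumoto \cite{Mat} proved one for bimodules that are assumed to carry suitable orthogonal frames. Particular examples show that notions of equivalence which agree for ample groupoids can differ for other \'etale groupoids \cite[Section~3]{FKPS}. We finish by showing that the constant diagonal fails for \emph{every} separable Cartan pair whose spectrum is not totally disconnected: such a pair is homogeneously Morita equivalent to continuum many Cartan pairs, no two of which are stably isomorphic (Theorem~\ref{thm-dichotomy}). This yields a converse to the theorem of \cite{CRS} for second-countable Hausdorff groupoids, and a general non-uniqueness theorem for Cartan subalgebras of stable $C^*$-algebras.

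\section{Stabilising graded $C^*$-algebras}

Throughout, $\Gamma$ is a discrete group with identity $e$, and $\Lambda$ is a subgroup of $\Gamma$. We put $\NN=\{1,2,\dots\}$, $\Kk=\Kk(\ell^2(\NN))$ and $\Kk_\Lambda=\Kk(\ell^2(\Lambda))$. The matrix units of these algebras are $\ee_{m,n}$ and $\ee_{s,t}$, and their diagonals are $\Cc$ and $c_0(\Lambda)$. We compute with an imprimitivity bimodule inside its linking algebra, so its inner products are written $xy^*$ and $x^*y$.

\begin{dfn}[\cite{QRS}]
A \emph{grading} of a $C^*$-algebra $A$ is a family $(A_g)_{g\in\Gamma}$ of closed subspaces with dense span such that $A_gA_h\subseteq A_{gh}$ and $A_g^*=A_{g^{-1}}$. An isomorphism $A\to B$ is \emph{graded} if it maps each $A_g$ onto $B_g$. An $A$--$B$-imprimitivity bimodule $X$ is \emph{graded} if it comes with closed subspaces $(X_g)_{g\in\Gamma}$ with dense span such that
\[
A_gX_h\cup X_gB_h\subseteq X_{gh},\qquad X_gX_h^*\subseteq A_{gh^{-1}},\qquad X_g^*X_h\subseteq B_{g^{-1}h}.
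\]
\end{dfn}

We call a $C^*$-subalgebra of $A$ \emph{nondegenerate} if it contains an approximate identity for $A$. For every grading, $A_e$ is nondegenerate \cite[Lemma~2.3]{QRS}. We write $A_\Lambda=\clsp\bigcup_{g\in\Lambda}A_g$, and define $X_\Lambda$ in the same way.

\begin{dfn}
A \emph{$\Lambda$-equivalence} between graded $C^*$-algebras $A$ and $B$ is a graded $A$--$B$-imprimitivity bimodule $X$ such that
\[
\clsp X_\Lambda X_\Lambda^*=A_\Lambda\quad\text{and}\quad\clsp X_\Lambda^*X_\Lambda=B_\Lambda.
\]
\end{dfn}

In the language of \cite{QRS}, $\Gamma$-equivalence is graded Morita equivalence and $\{e\}$-equivalence is homogeneous graded Morita equivalence. The closely related notions of weak and strong equivalence of Fell bundles are studied in \cite{AF,ABF}.

\begin{dfn}
Let $A$ be graded. We give $A\otimes\Kk$ the \emph{univalent} grading $(A_g\otimes\Kk)_g$, and $A\otimes\Kk_\Lambda$ the \emph{bivalent} grading
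\[
(A\otimes\Kk_\Lambda)_g=\clsp\bigcup_{s,t\in\Lambda}A_{sgt^{-1}}\otimes\ee_{s,t}.
\]
Applying these in turn gives the \emph{$\Lambda$-stabilisation} $S_\Lambda(A)=A\otimes\Kk\otimes\Kk_\Lambda$.
\end{dfn}

Our isomorphisms pass through certain hereditary subalgebras of $A\otimes\Kk$. Given a sequence $a=(a_n)$ of positive contractions in $A_e$ and a closed subspace $V\subseteq A$, put
\[
h_a=\sum_n2^{-n}a_n\otimes\ee_{n,n},\qquad
V[a]=\overline{h_a(V\otimes\Kk)h_a}=\clsp\bigcup_{m,n}a_mVa_n\otimes\ee_{m,n}.
\]
Then $A[a]$ is a $C^*$-algebra, graded by the subspaces $A_g[a]$.

\begin{dfn}
A \emph{covering sequence} for a $C^*$-algebra $D$ is a sequence $(a_n)$ of positive contractions in $D$, each term of which occurs infinitely often, such that $\sum_n2^{-n}a_n^2$ is strictly positive in $D$.
\end{dfn}

We use Brown's stabilisation theorem \cite{Brown} in the following form, due to Mingo and Phillips \cite[Theorem~1.9]{MP} (see also \cite[Chapter~7]{Lance}): if $D$ is $\sigma$-unital and $Y$ is a full, countably generated Hilbert $D$-module, then $\bigoplus_{\NN}Y$ is unitarily isomorphic to $\ell^2(D)$.

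\begin{lem}\label{lem-cover}
Let $A$ be graded, let $D\subseteq A_e$ be a nondegenerate subalgebra of $A$, and let $a$ be a covering sequence for $D$. There exists $k\in D\otimes\Kk$ such that
\begin{equation}\label{eq-k}
k^*k=h_a^2\quad\text{and}\quad\overline{k(D\otimes\Kk)}=D\otimes\Kk.
\end{equation}
For any such $k$ there is a graded isomorphism $\alpha_k\colon A[a]\to A\otimes\Kk$ with $\alpha_k(h_ach_a)=kck^*$ for all $c\in A\otimes\Kk$.
\end{lem}

\begin{proof}
The submodule $Y=\bigoplus_n\overline{a_nD}$ of $\ell^2(D)$ is full and countably generated. It is isomorphic to $\bigoplus_\NN Y$ because each $a_n$ occurs infinitely often. As $D$ has a strictly positive element, there is a unitary $U\colon Y\to\ell^2(D)$. Identify $D\otimes\Kk$ with the compact operators on $\ell^2(D)$, and let $\xi_n\in Y$ have $a_n^{1/2}$ in position $n$ and zeros elsewhere. Then $h_a=\sum_n2^{-n}\theta_{\xi_n,\xi_n}$, and its range is dense in $Y$. So $k=Uh_a=\sum_n2^{-n}\theta_{U\xi_n,\xi_n}$ is compact, has dense range, and satisfies $k^*k=h_a^2$. Since $k\theta_{\xi,\eta}=\theta_{k\xi,\eta}$, we obtain~\eqref{eq-k}.

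Now let $k$ satisfy~\eqref{eq-k}, and let $k=wh_a$ be its polar decomposition in a faithful representation of $A\otimes\Kk$. The projection $w^*w$ acts as a unit on $A[a]$. So $\alpha_k=\Ad w$ is an injective homomorphism on $A[a]$, and it satisfies the stated formula. Let $V$ be $A$ or one of the $A_g$. By nondegeneracy,
\[
V\otimes\Kk=\clsp\,(D\otimes\Kk)(V\otimes\Kk)(D\otimes\Kk).
\]
Hence~\eqref{eq-k} gives $\alpha_k(V[a])=\overline{k(V\otimes\Kk)k^*}=V\otimes\Kk$.
\end{proof}

The next lemma moves between the two sides of a bimodule. The degrees of the elements involved are absorbed by the regular representation of $\Lambda$, a device familiar from the equivariant theory (compare \cite{MP,Combes,BS}).

\begin{lem}\label{lem-transfer}
Let $X$ be a graded $A_1$--$A_2$-imprimitivity bimodule. For $n\in\NN$, let $g_n\in\Lambda$, let $x_n\in X_{g_n}$ be a contraction, and put $a_n=(x_nx_n^*)^{1/2}$ and $b_n=(x_n^*x_n)^{1/2}$. There is a graded isomorphism $\Psi\colon A_1[a]\otimes\Kk_\Lambda\to A_2[b]\otimes\Kk_\Lambda$ such that, for $c_i\in A_i$,
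\begin{align*}
\Psi(a_mc_1a_n\otimes\ee_{m,n}\otimes\ee_{s,t})&=x_m^*c_1x_n\otimes\ee_{m,n}\otimes\ee_{g_m^{-1}s,\,g_n^{-1}t},\\
\Psi^{-1}(b_mc_2b_n\otimes\ee_{m,n}\otimes\ee_{s,t})&=x_mc_2x_n^*\otimes\ee_{m,n}\otimes\ee_{g_ms,\,g_nt}.
\end{align*}
\end{lem}

\begin{proof}
Represent the linking algebra faithfully, and take polar decompositions $x_n=v_nb_n=a_nv_n$. Let $\lambda$ be the left regular representation of $\Lambda$. The strong sum $v=\sum_nv_n\otimes\ee_{n,n}\otimes\lambda_{g_n}$ is a partial isometry. Moreover $vv^*$ acts as a unit on $A_1[a]\otimes\Kk_\Lambda$, and $v^*v$ acts as a unit on $A_2[b]\otimes\Kk_\Lambda$. So $\Ad v^*$ and $\Ad v$ are injective homomorphisms on these respective algebras, and they are given by the two displayed formulas.

We have $x_nb_n^{1/j}\to x_n$ as $j\to\infty$, and $b_n^{1/j}$ is a limit of polynomials in $b_n$ without constant term. Therefore, if $V\subseteq A_2$ is a closed subspace with $b_mV\cup Vb_n\subseteq V$, then
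\begin{equation}\label{eq-absorb}
x_m^*c_1x_n\in V\quad\Longrightarrow\quad x_m^*c_1x_n\in\overline{b_mVb_n}.
\end{equation}
If $c_1$ has degree $sgt^{-1}$, then $x_m^*c_1x_n$ has degree $(g_m^{-1}s)g(g_n^{-1}t)^{-1}$. So~\eqref{eq-absorb} shows that $\Ad v^*$ maps $(A_1[a]\otimes\Kk_\Lambda)_g$ into $(A_2[b]\otimes\Kk_\Lambda)_g$. Symmetrically, $\Ad v$ maps the second space into the first. The two maps are mutually inverse, so $\Psi=\Ad v^*$ is as required.
\end{proof}

\begin{lem}\label{lem-select}
Let $X$ be a $\Lambda$-equivalence between $\sigma$-unital graded $C^*$-algebras $A_1$ and $A_2$, and let $D_i\subseteq(A_i)_e$ be nondegenerate subalgebras. Let $N\subseteq\bigcup_{g\in\Lambda}X_g$ be a nonempty set of contractions that densely spans $X_\Lambda$, with $xx^*\in D_1$ and $x^*x\in D_2$ for all $x\in N$. Then there is a sequence $(x_n)$ in $N$ such that $((x_nx_n^*)^{1/2})_n$ and $((x_n^*x_n)^{1/2})_n$ are covering sequences for $D_1$ and $D_2$.
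\end{lem}

\begin{proof}
Let $c$ be strictly positive in $A_i$. There are positive contractions $u_j\in D_i$ with $u_jc\to c$, and these form a countable approximate identity for $A_i$. So $D_i$ has a strictly positive element $d_i$. Since $d_1\in\clsp NN^*$ and $d_2\in\clsp N^*N$, there is a sequence $(x_n)$ in $N$, with each term repeated infinitely often, such that $d_1\in\clsp\{x_mx_n^*\}_{m,n}$ and $d_2\in\clsp\{x_m^*x_n\}_{m,n}$.

Put $f=\sum_n2^{-n}x_n^*x_n\in D_2$. Since $x_n^*x_n\le2^nf$, we have $x_nf^{1/j}\to x_n$ for every $n$, and hence $d_2f^{1/j}\to d_2$. Thus $\overline{D_2f}\supseteq\overline{D_2d_2}=D_2$, and $f$ is strictly positive. The argument for $D_1$ is symmetric.
\end{proof}

We can now prove our first stabilisation theorem.

\begin{thm}\label{thm-graded}
Let $\Gamma$ be a discrete group, let $\Lambda\le\Gamma$, and let $A_1$ and $A_2$ be $\sigma$-unital $\Gamma$-graded $C^*$-algebras. Then $A_1$ and $A_2$ are $\Lambda$-equivalent if and only if $S_\Lambda(A_1)$ and $S_\Lambda(A_2)$ are graded isomorphic.
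\end{thm}

\begin{proof}
($\Longrightarrow$) Let $X$ be a $\Lambda$-equivalence. Apply Lemma~\ref{lem-select} with $D_i=(A_i)_e$ and with $N$ the set of all contractions in $\bigcup_{g\in\Lambda}X_g$. Let $a$, $b$ and $\Psi$ be given by Lemma~\ref{lem-transfer} for the resulting sequence, and let $k_1$ and $k_2$ be given by Lemma~\ref{lem-cover} for $a$ and $b$. Then
\begin{equation}\label{eq-Phi}
\Phi=(\alpha_{k_2}\otimes\operatorname{id})\circ\Psi\circ(\alpha_{k_1}\otimes\operatorname{id})^{-1}\colon S_\Lambda(A_1)\to S_\Lambda(A_2)
\end{equation}
is a graded isomorphism.

($\Longleftarrow$) Use a graded isomorphism to identify both stabilisations with one graded algebra $M$. Let $P_i$ be the multiplier $1\otimes\ee_{1,1}\otimes\ee_{e,e}$ of $S_\Lambda(A_i)=M$, and identify $A_i$ with $P_iMP_i$. Multiplication by $P_i$ on either side preserves each $M_g$, and $P_iM_gP_i=(A_i)_g$. The projection $P_i$ is full in $M$, and also in $M_\Lambda=(A_i)_\Lambda\otimes\Kk\otimes\Kk_\Lambda$. Hence $X=P_1MP_2$, with $X_g=P_1M_gP_2$, is a $\Lambda$-equivalence.
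\end{proof}

\begin{rmk}
The case $\Lambda=\{e\}$ contains \cite[Theorem~2.10]{QRS}. The case $\Lambda=\Gamma$ removes unitality and countability from \cite[Corollary~2.14]{QRS}. (For finite $\Gamma$, the univalent factor there must be read as infinite dimensional, as $\CC$ and $M_2(\CC)$ show.) The authors of \cite{QRS} expected their corollary to hold for algebras with an approximate identity of projections of degree $e$. Theorem~\ref{thm-graded} confirms this for countable approximate identities, and shows that the projections are not needed. Some countability is necessary: for countable $\Gamma$ and a nonseparable Hilbert space $\mathcal H$, the trivially graded algebras $\CC$ and $\Kk(\mathcal H)$ are $\Lambda$-equivalent, but only the first has a separable stabilisation.
\end{rmk}

\section{Cartan subalgebras with arbitrary spectra}

In this section we keep track of abelian subalgebras in the preceding argument. The proof of \cite[Theorem~3.3]{QRS} uses projections in the subalgebras to make a family of normalisers orthogonal. In general there are no such projections. Our strategy is to leave the supports of the normalisers overlapping, and to let Lemma~\ref{lem-cover} turn the resulting open cover into a diagonal of $D\otimes\Kk$. Behind this is the standard fact that equivalent \'etale groupoids have isomorphic ampliations (see \cite[Section~3]{FKPS}).

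\begin{dfn}
A \emph{graded pair} $(A,D)$ consists of a graded $C^*$-algebra $A$ and a nondegenerate abelian $C^*$-subalgebra $D\subseteq A_e$ such that each $A_g$ is densely spanned by \emph{normalisers}, that is, by elements $u$ with $uDu^*\cup u^*Du\subseteq D$. Graded pairs $(A_1,D_1)$ and $(A_2,D_2)$ are \emph{$\Lambda$-equivalent} if there is a $\Lambda$-equivalence $X$ between $A_1$ and $A_2$ such that each $X_g$ is densely spanned by elements $x$ satisfying
\[
xD_2x^*\subseteq D_1\quad\text{and}\quad x^*D_1x\subseteq D_2.
\]
We call such elements $x$ normalisers as well.
\end{dfn}

For topological gradings and $\Lambda=\{e\}$, these are the pairs and the bimodules of \cite[Theorem~3.3]{QRS}; for the relationship between such bimodules and graded groupoid equivalence, see \cite[Section~10]{CRST}. Nondegeneracy implies that every normaliser $x\in X$ satisfies $xx^*\in D_1$ and $x^*x\in D_2$.

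\begin{dfn}
Let $D=C_0(Z)$. A \emph{diagonal field} over $D$ is a $C^*$-subalgebra $E$ of $D\otimes\Kk=C_0(Z,\Kk)$ such that
\begin{enumerate}
\item $E$ is closed under multiplication by $C_0(Z)$; and
\item for each $z\in Z$, the fibre $E(z)=\{f(z):f\in E\}$ is the algebra of all compact operators that are diagonal in some orthonormal basis of $\ell^2(\NN)$, which may depend on $z$.
\end{enumerate}
We call $D\otimes\Cc$ the \emph{constant} field.
\end{dfn}

We repeatedly use the following consequence of partitions of unity: if $W$ is a Banach space, then a closed $C_0(Z)$-submodule of $C_0(Z,W)$ whose values at each point are dense in $W$ is all of $C_0(Z,W)$. For a covering sequence $a$ for $D=C_0(Z)$, put
\[
U_n=\{z:a_n(z)\ne0\},\qquad
\Delta[a]=\overline{h_a(D\otimes\Cc)h_a}=\bigoplus_nC_0(U_n)\otimes\ee_{n,n}.
\]

\begin{lem}\label{lem-field}
Let $(A,D)$ be a graded pair and let $a$ be a covering sequence for $D$. If $k$ satisfies~\eqref{eq-k}, then $\alpha_k(\Delta[a])$ is a diagonal field over $D$. If every $U_n$ is closed, then $k$ can be chosen so that this field is constant.
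\end{lem}

\begin{proof}
The algebra $E=\alpha_k(\Delta[a])=\overline{k(D\otimes\Cc)k^*}$ is a $C_0(Z)$-module. By~\eqref{eq-k}, each $k(z)$ has dense range and $k(z)^*k(z)$ is diagonal. Writing $(\delta_n)$ for the standard basis, we see that the nonzero vectors $k(z)\delta_n$ are mutually orthogonal and densely span $\ell^2(\NN)$. The fibre $E(z)=\overline{k(z)\Cc k(z)^*}$ is the diagonal for the basis obtained by normalising them.

Suppose that every $U_n$ is closed. Then $\nu(z,n)=|\{m\le n:z\in U_m\}|$ is locally constant in $z$. So there is an element $k\in C_0(Z,\Kk)$ such that
\[
k(z)\delta_n=\begin{cases}2^{-n}a_n(z)\delta_{\nu(z,n)}&\text{if }z\in U_n,\\0&\text{otherwise.}\end{cases}
\]
Each $z$ lies in infinitely many $U_n$, so $\nu(z,\cdot)$ is a bijection of $\{n:z\in U_n\}$ onto $\NN$. Hence $k^*k=h_a^2$ and every $k(z)$ has dense range, which gives~\eqref{eq-k}. For this $k$ we have $E(z)=\Cc$ for all $z$, and so $E=D\otimes\Cc$.
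\end{proof}

The following lemma shows that stabilising with a diagonal field loses no information about the equivalence class of a pair.

\begin{lem}\label{lem-column}
Let $(A,D)$ be a graded pair and let $E$ be a diagonal field over $D$. Put $M=S_\Lambda(A)$, $F=E\otimes c_0(\Lambda)$ and $P=1\otimes\ee_{1,1}\otimes\ee_{e,e}$, and identify $A$ with $PMP$. Then each $M_gP$ is densely spanned by elements $y$ such that $yDy^*\subseteq F$ and $y^*Fy\subseteq D$.
\end{lem}

\begin{proof}
Identify $D\otimes\Kk\ee_{1,1}$ with $C_0(Z,\ell^2(\NN))$, and let $\Xi$ be the set of its elements $\xi$ such that $\xi\xi^*\in E$. This set is closed under multiplication by $C_0(Z)$. We claim that it has dense span.

Fix $z\in Z$ and a vector $\eta$ in the basis associated with $E(z)$, and let $p$ be the projection onto $\CC\eta$. Choose $f=f^*\in E$ with $f(z)=p$. Let $\chi$ be a continuous real function that is $0$ on $(-\infty,1/4]$ and $1$ on $[3/4,\infty)$, and put $q=\chi(f)\in E$. For $z'$ in some open neighbourhood $O$ of $z$ we have $\|f(z')-p\|<1/4$ and $\|q(z')-p\|<1$, so that $q(z')$ is a rank-one projection. Choose $d\in C_c(O)$ with $d(z)=1$, and put $\xi(z')=d(z')q(z')\eta$. Then $\xi\xi^*=\|\xi(\cdot)\|^2q\in E$ and $\xi(z)=\eta$. So $\clsp\Xi$ is a submodule with dense values at each point, and the claim follows.

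By the claim and nondegeneracy, the space
\[
M_gP=\clsp\bigcup_{s\in\Lambda}A_{sg}\otimes\Kk\ee_{1,1}\otimes\ee_{s,e}
\]
is densely spanned by the elements $y=\xi(u\otimes\ee_{1,1})\otimes\ee_{s,e}$, where $\xi\in\Xi$, $s\in\Lambda$, and $u\in A_{sg}$ is a normaliser. For $\xi\in\Xi$ we have $\xi(D\otimes\ee_{1,1})\xi^*=C_0(Z)\xi\xi^*\subseteq E$ and $\xi^*E\xi\subseteq D\otimes\ee_{1,1}$. Hence each such $y$ has the required properties.
\end{proof}

We are now ready for our main theorem.

\begin{thm}\label{thm-pairs}
Let $\Gamma$ be a discrete group, let $\Lambda\le\Gamma$, and let $(A_1,D_1)$ and $(A_2,D_2)$ be graded pairs with $A_1$ and $A_2$ $\sigma$-unital. The following are equivalent:
\begin{enumerate}
\item $(A_1,D_1)$ and $(A_2,D_2)$ are $\Lambda$-equivalent;
\item there are diagonal fields $E_i$ over $D_i$ and a graded isomorphism $S_\Lambda(A_1)\to S_\Lambda(A_2)$ that carries $E_1\otimes c_0(\Lambda)$ onto $E_2\otimes c_0(\Lambda)$.
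\end{enumerate}
If either $D_1$ or $D_2$ has totally disconnected spectrum, then these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item there is a graded isomorphism $S_\Lambda(A_1)\to S_\Lambda(A_2)$ that carries $D_1\otimes\Cc\otimes c_0(\Lambda)$ onto $D_2\otimes\Cc\otimes c_0(\Lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\implies$(2). Let $X$ implement the equivalence, and let $N$ be the set of normalisers of norm at most one in $\bigcup_{g\in\Lambda}X_g$. Lemma~\ref{lem-select} gives a sequence $(x_n)$ in $N$ and covering sequences $a$ for $D_1$ and $b$ for $D_2$. Let $\Psi$ be as in Lemma~\ref{lem-transfer}. Since $x_n^*D_1x_n\subseteq D_2$, Equation~\eqref{eq-absorb} gives $x_n^*D_1x_n\subseteq\overline{b_nD_2b_n}$. Symmetrically, $x_nD_2x_n^*\subseteq\overline{a_nD_1a_n}$. The formulas for $\Psi$ and $\Psi^{-1}$ now give
\[
\Psi(\Delta[a]\otimes c_0(\Lambda))=\Delta[b]\otimes c_0(\Lambda).
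\]
Choose $k_i\in D_i\otimes\Kk$ as in Lemma~\ref{lem-cover}. By Lemma~\ref{lem-field}, $E_1=\alpha_{k_1}(\Delta[a])$ and $E_2=\alpha_{k_2}(\Delta[b])$ are diagonal fields. The isomorphism~\eqref{eq-Phi} carries $E_1\otimes c_0(\Lambda)$ onto $E_2\otimes c_0(\Lambda)$.

(2)$\implies$(1). Define $M$, $P_i$ and the $\Lambda$-equivalence $X=P_1MP_2$ as in the proof of Theorem~\ref{thm-graded}, and let $F\subseteq M$ be the common copy of the $E_i\otimes c_0(\Lambda)$. Since $M_e$ is nondegenerate, $X_g=\clsp\,(M_eP_1)^*(M_gP_2)$. By Lemma~\ref{lem-column}, $X_g$ is therefore densely spanned by elements $x=y_1^*y_2$ with $y_iD_iy_i^*\subseteq F$ and $y_i^*Fy_i\subseteq D_i$. For such $x$,
\[
xD_2x^*\subseteq y_1^*Fy_1\subseteq D_1\quad\text{and}\quad x^*D_1x\subseteq y_2^*Fy_2\subseteq D_2.
\]

Condition~(3) is a special case of~(2), so it remains to prove (1)$\implies$(3). By symmetry we may assume that $\widehat D_2$ is totally disconnected. A normaliser $x\in X_g$ is a limit of normalisers $y=x1_Q\in X_g$, where $Q$ is a compact open set on which $x^*x$ does not vanish. The nonzero part of the spectrum of $y^*y$ is bounded away from zero, and it equals that of $yy^*$. So the open supports of both $y^*y\in D_2$ and $yy^*\in D_1$ are closed. We may therefore run the proof of (1)$\implies$(2) with $N$ cut down to the normalisers having this property. Lemma~\ref{lem-field} then allows us to choose $k_1$ and $k_2$ so that $E_1$ and $E_2$ are constant.
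\end{proof}

Recall from \cite{QRS} that a grading is \emph{saturated} if there is a conditional expectation onto $A_e$ that annihilates $A_g$ for $g\ne e$, and $\clsp A_gA_h=A_{gh}$ for all $g,h$. For these gradings the bivalent factor can be dropped.

\begin{cor}
Let $(A_1,D_1)$ and $(A_2,D_2)$ be $\sigma$-unital graded pairs with saturated gradings. They are $\Gamma$-equivalent if and only if some graded isomorphism $A_1\otimes\Kk\to A_2\otimes\Kk$ carries a diagonal field over $D_1$ onto a diagonal field over $D_2$.
\end{cor}

\begin{proof}
By \cite[Corollary~2.11]{QRS}, every graded $A_1$--$A_2$-imprimitivity bimodule is an $\{e\}$-equivalence. Apply Theorem~\ref{thm-pairs} with $\Lambda=\{e\}$.
\end{proof}

\section{Counting stable isomorphism classes}

We call pairs $(A_1,D_1)$ and $(A_2,D_2)$ \emph{stably isomorphic} if some isomorphism $A_1\otimes\Kk\to A_2\otimes\Kk$, not necessarily graded, carries $D_1\otimes\Cc$ onto $D_2\otimes\Cc$. In this section we determine which separable Cartan pairs are stably isomorphic to all of the separable pairs equivalent to them.

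Our strategy is to work with the Weyl groupoid, and to encode an arbitrary connected countable graph in an open cover of its unit space: the vertices are points, and each edge contributes the complement of its two endpoints. We then recover the graph, up to countable ambiguity, from the groupoid of the cover. The main difficulty is that the original groupoid may already look as if points had been removed from it, and we show that this happens at only countably many points.

In this section, \emph{groupoids} are second countable, locally compact, Hausdorff and \'etale; in particular their orbits are countable and their unit spaces are metrisable. A \emph{continuum} is a compact connected metrisable space with more than one point. It is uncountable and has no isolated points. We record some classical facts.

\begin{lem}\label{lem-continua}
Let $Z$ be a locally compact metrisable space.
\begin{enumerate}
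\item If $Z$ is not totally disconnected, then it contains a continuum.
\item If $Q\subseteq Z$ is a continuum, $W$ is open, $y\in Q\cap W$ and $Q\not\subseteq W$, then some continuum in $Q\cap\overline W$ contains $y$ and meets $\partial W$.
\item Distinct points $y,y'$ of a continuum lie in a subcontinuum $Q$ such that $Q\setminus\{y,y'\}$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ contains no continuum, then its compact subsets are zero dimensional, so $Z$ has a basis of compact open sets. This gives~(1). Statement~(2) is the boundary bumping theorem \cite[Theorem~5.4]{Nadler}.

For~(3), Zorn's lemma gives a minimal subcontinuum $Q$ containing $y$ and $y'$. If $Q\setminus\{y,y'\}$ is disconnected, then $Q=Q_1\cup Q_2$ for proper closed subsets with $Q_1\cap Q_2=\{y,y'\}$. By minimality, $y$ and $y'$ lie in different components of the compact space $Q_i$. So $Q_i=L_i\sqcup L_i'$ for closed sets $L_i\ni y$ and $L_i'\ni y'$. But then $L_1\cup L_2$ and $L_1'\cup L_2'$ disconnect $Q$.
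\end{proof}

\begin{dfn}
A \emph{slit} in a groupoid $H$ is a triple $(Q,F,\sigma)$ in which
\begin{enumerate}
\item $Q\subseteq H^{(0)}$ is a continuum and $F\subseteq Q$ is finite;
\item $\sigma\colon V\setminus F\to H$ is a continuous section of the source map $s$, for some open neighbourhood $V$ of $Q$; and
\item the closure of $\sigma(Q\setminus F)$ in $H$ contains no arrow with source in $F$.
\end{enumerate}
The points of $F$ are then called \emph{punctures} of $H$. If $C$ is a connected component of $H^{(0)}$ and $r(\sigma(Q\setminus F))\subseteq C$, they are called \emph{$C$-punctures}.
\end{dfn}

If $(Q,F,\sigma)$ is a slit and $y\in F$, then Lemma~\ref{lem-continua}(2) gives a continuum $Q'\subseteq Q$ with $Q'\cap F=\{y\}$, and $(Q',\{y\},\sigma)$ is again a slit. The following lemma is what makes our invariant usable.

\begin{lem}\label{lem-countable}
Every groupoid $H$ has at most countably many punctures.
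\end{lem}

\begin{proof}
Fix a countable basis of relatively compact open subsets of $H^{(0)}$. For each puncture $y$, choose a slit $(Q,\{y\},\sigma)$, with $\sigma$ defined on $V\setminus\{y\}$. Choose a basic set $W$ with $y\in W\subseteq\overline W\subseteq V$ and $Q\not\subseteq W$. By Lemma~\ref{lem-continua}(2), we may shrink $Q$ so that it lies in $\overline W$ and meets $\partial W$. Since $s$ is a local homeomorphism, $\sigma(\partial W)$ is a compact open subset of the second-countable space $s^{-1}(\partial W)$. There are only countably many such subsets, so only countably many pairs $(W,\sigma|_{\partial W})$ arise. It suffices to show that each pair arises from at most two punctures.

Suppose that distinct punctures $y_1,y_2,y_3$, with slits $(Q_i,\{y_i\},\sigma_i)$, give the same pair. For $i\ne j$, put
\[
N_{ij}=N_{ji}=\{z\in\overline W\setminus\{y_i,y_j\}:\sigma_i(z)\ne\sigma_j(z)\}.
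\]
This set misses $\partial W$, and it is clopen in $\overline W\setminus\{y_i,y_j\}$ because $H$ is Hausdorff and \'etale. It contains all points of $Q_i\setminus\{y_i\}$ that are sufficiently close to $y_i$, since otherwise $\sigma_j(y_i)$ would lie in the closure of $\sigma_i(Q_i\setminus\{y_i\})$. Consequently
\[
S_{ij}=(Q_i\cap N_{ij})\cup\{y_i\}
\]
is open in $Q_i$, and $\overline{S_{ij}}\subseteq S_{ij}\cup\{y_j\}$.

Both $S_{12}\cup S_{13}$ and $S_{12}\cap S_{13}$ are open in $Q_1$, contain $y_1$, and miss $\partial W$. As $Q_1$ is connected and meets $\partial W$, neither is closed. A boundary point of the union is a point of $Q_1\cap\{y_2,y_3\}$ outside the union; so $y_2\notin N_{13}$ or $y_3\notin N_{12}$. Now let $w$ be a boundary point of the intersection. If $w\notin S_{12}$, then $w=y_2$, and $w\in\overline{S_{13}}\setminus\{y_3\}=S_{13}$, so $y_2\in N_{13}$. Likewise, if $w\notin S_{13}$, then $y_3\in N_{12}$. Thus exactly one of $y_2\in N_{13}$ and $y_3\in N_{12}$ holds.

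For $\{i,j,l\}=\{1,2,3\}$, put $\epsilon_l=1$ if $y_l\in N_{ij}$, and $\epsilon_l=0$ otherwise. We have shown that $\epsilon_2+\epsilon_3=1$. By symmetry, $\epsilon_1+\epsilon_3=\epsilon_1+\epsilon_2=1$. Adding gives $2(\epsilon_1+\epsilon_2+\epsilon_3)=3$, which is impossible.
\end{proof}

\begin{dfn}
Let $H$ be a groupoid and $C$ a connected component of $H^{(0)}$. We define a simple graph $\Gg(H,C)$. Its vertices are the orbits of $H$ that contain a puncture but no $C$-puncture. Distinct vertices $O$ and $O'$ are adjacent if there is a slit $(Q,\{y,y'\},\sigma)$ such that $y\in O$, $y'\in O'$ and $Q\setminus\{y,y'\}$ is connected.

We write $\Ii(H)$ for the set of isomorphism classes of connected components of the graphs $\Gg(H,C)$, where $C$ ranges over those components of $H^{(0)}$ that contain a puncture.
\end{dfn}

The set $\Ii(H)$ depends only on the isomorphism class of $H$, and it is countable by Lemma~\ref{lem-countable}.

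Let $G$ be a groupoid, and let $\Uu=(U_n)_{n\in\NN}$ be an open cover of $G^{(0)}$ in which each set occurs infinitely often. Put
\[
G[\Uu]=\{(m,\gamma,n)\in\NN\times G\times\NN:r(\gamma)\in U_m,\ s(\gamma)\in U_n\}.
\]
Writing $\Rr=\NN\times\NN$ for the full equivalence relation, this is the restriction of $G\times\Rr$ to the open set $\bigsqcup_nU_n\times\{n\}$, which meets every orbit. So $G[\Uu]$ is a groupoid equivalent to $G$, and its orbits correspond to those of $G$. There is a bijection $\beta\colon\NN\times\NN\to\NN$ with $U_{\beta(n,j)}=U_n$ for all $n,j$, and it induces an isomorphism
\begin{equation}\label{eq-stable}
G[\Uu]\times\Rr\cong G[\Uu].
\end{equation}

\begin{lem}\label{lem-encode}
Let $G$ be a groupoid whose unit space $Z$ is not totally disconnected, and let $T$ be a connected simple graph with a countably infinite vertex set. Then there is a cover $\Uu$ as above such that the class of $T$ belongs to $\Ii(G[\Uu])$.
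\end{lem}

\begin{proof}
Fix a continuum $Q_0\subseteq Z$, and let $C$ be the component of $Z$ containing it. By Lemma~\ref{lem-countable}, the union of the orbits of the punctures of $G$ is countable. So we can identify the vertices of $T$ with points of $Q_0$ lying in distinct orbits, none of which contains a puncture of $G$. The edges of $T$ are then two-point subsets of $Q_0$. Let $(F_n)$ list the empty set and the edges of $T$, each infinitely often, with $F_1=\emptyset$. Put $U_n=Z\setminus F_n$ and $H=G[\Uu]$. Then $C_1=C\times\{1\}$ is a component of $H^{(0)}$. For a vertex $t$ of $T$, let $O_t$ be the $H$-orbit of $(t,1)$. We show that $t\mapsto O_t$ is an isomorphism of $T$ onto a connected component of $\Gg(H,C_1)$.

We first analyse a slit $(Q,F,\sigma)$ in $H$ for which $r(\sigma(Q\setminus F))$ lies in a single set $U_m\times\{m\}$. Since $Q$ is connected, it lies in some $U_n\times\{n\}$, and we may assume that the domain of $\sigma$ does too. We identify these sets with subsets of $Z$. The $G$-coordinate $\tau$ of $\sigma$ is a continuous section of the source map of $G$, and $\sigma(z)=(m,\tau(z),n)$ for $z\in Q\setminus F$. For each $y\in F$ there are two possibilities.
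\begin{enumerate}
\item[(a)] The closure of $\tau(Q\setminus F)$ in $G$ contains an arrow $\gamma$ with source $y$. Then $r(\gamma)\in F_m$, because otherwise $(m,\gamma,n)$ would belong to $H$ and to the closure of $\sigma(Q\setminus F)$.
\item[(b)] There is no such arrow. Choose a continuum $Q'\subseteq Q$ with $Q'\cap F=\{y\}$. Then $(Q',\{y\},\tau)$ is a slit in $G$, so $y$ is a puncture of $G$. If moreover $r(\tau(Q\setminus F))\subseteq C$, then the section $z\mapsto(1,\tau(z),n)$ shows that $(y,n)$ is a $C_1$-puncture of $H$.
\end{enumerate}

Suppose that $(y,n)$ is a $C_1$-puncture of $H$. The analysis applies with $m=1$, and (a) is impossible because $F_1=\emptyset$. So $y$ is a puncture of $G$. Hence no $O_t$ contains a $C_1$-puncture.

Next let $F_m=\{t,t'\}$ be an edge of $T$. By Lemma~\ref{lem-continua}(3), there is a continuum $Q\subseteq Q_0$ containing $F_m$ such that $Q\setminus F_m$ is connected. The section $\sigma(z,1)=(m,z,1)$, defined for $z\in Z\setminus F_m$, makes $(Q\times\{1\},F_m\times\{1\},\sigma)$ a slit in $H$. Every vertex of $T$ lies on an edge. So $C_1$ contains a puncture, every $O_t$ is a vertex of $\Gg(H,C_1)$, and $O_t$ is adjacent to $O_{t'}$ whenever $\{t,t'\}$ is an edge of $T$.

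Finally, suppose that $O_t$ is adjacent to a vertex $O$ of $\Gg(H,C_1)$. Choose a slit $(Q,\{y,y'\},\sigma)$ witnessing this, with $y\in O_t$ and $y'\in O$. Since $Q\setminus\{y,y'\}$ is connected, the analysis applies for some $m$. The $G$-orbit of $t$ contains no puncture of $G$, so (a) holds at $y$. The resulting point $r(\gamma)$ lies in $F_m$ and in the orbit of $t$, so it equals $t$. Thus $F_m=\{t,t'\}$ is an edge of $T$. Also, the connected set $r(\tau(Q\setminus\{y,y'\}))$ has $t$ in its closure, and so is contained in $C$. If (b) held at $y'$, then $O$ would contain a $C_1$-puncture and would not be a vertex. So (a) holds at $y'$, and the $G$-orbit of $y'$ meets $\{t,t'\}$. As $O\ne O_t$, we conclude that $O=O_{t'}$. Therefore the neighbours of $O_t$ are precisely the $O_{t'}$ with $t'$ adjacent to $t$ in $T$.
\end{proof}

Carlsen, Ruiz and Sims proved that ample groupoids $G$ and $H$ with $\sigma$-compact unit spaces are equivalent if and only if $G\times\Rr\cong H\times\Rr$ \cite[Theorem~2.1]{CRS}. We obtain the following converse.

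\begin{thm}\label{thm-groupoids}
Let $G$ be a second-countable, locally compact, Hausdorff, \'etale groupoid whose unit space is not totally disconnected. There is a family of $2^{\aleph_0}$ groupoids of the form $G[\Uu]$, all equivalent to $G$, whose stabilisations $G[\Uu]\times\Rr$ are pairwise non-isomorphic.
\end{thm}

\begin{proof}
There are $2^{\aleph_0}$ isomorphism classes of countably infinite connected simple graphs: given a subset of $\{3,4,\dots\}$, attach one cycle of each length in that subset to the initial vertex of a ray. By Lemma~\ref{lem-encode}, these classes are covered by the countable sets $\Ii(G[\Uu])$. So $\Ii(G[\Uu])$ takes at least $2^{\aleph_0}$ values as $\Uu$ varies. The result follows from~\eqref{eq-stable}.
\end{proof}

We now return to $C^*$-algebras. Recall that $D\subseteq A$ is a \emph{Cartan subalgebra} if it is nondegenerate and maximal abelian, its normalisers generate $A$, and it is the range of a faithful conditional expectation. By Renault's theorem \cite[Section~4 and Theorems~5.2 and~5.9]{Renault}, the separable Cartan pairs are exactly the pairs $(C^*_r(G;\Sigma),C_0(G^{(0)}))$ with $\Sigma$ a twist over a topologically principal groupoid $G$. Moreover the pair determines $G$, its \emph{Weyl groupoid}, up to isomorphism.

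\begin{thm}\label{thm-dichotomy}
Let $(A,D)$ be a graded pair such that $A$ is separable and $D$ is a Cartan subalgebra.
\begin{enumerate}
\item If $\widehat D$ is totally disconnected, then every separable graded pair that is $\{e\}$-equivalent to $(A,D)$ is stably isomorphic to it, by a graded isomorphism.
\item If $\widehat D$ is not totally disconnected, then there are $2^{\aleph_0}$ diagonal fields $E$ over $D$ such that each $(A\otimes\Kk,E)$ is a graded Cartan pair that is $\{e\}$-equivalent to $(A,D)$, and no two of these pairs are stably isomorphic, even as ungraded pairs.
\end{enumerate}
\end{thm}

\begin{proof}
Statement~(1) is contained in Theorem~\ref{thm-pairs}, and is essentially \cite[Theorem~3.3]{QRS}.

For~(2), write $(A,D)=(C^*_r(G;\Sigma),C_0(G^{(0)}))$, and let $\Uu$ be one of the covers provided by Theorem~\ref{thm-groupoids}. Choose positive contractions $a_n\in D$ with open supports $U_n$, taking $a_m=a_n$ whenever $U_m=U_n$. Then $a$ is a covering sequence. Identify $A\otimes\Kk$ with $C^*_r(G\times\Rr;\Sigma\times\Rr)$. The subalgebra $A[a]$ is the closure of the sections that are compactly supported in the open subgroupoid $G[\Uu]$. It is therefore the reduced $C^*$-algebra of the restricted twist, and $\Delta[a]=C_0(G[\Uu]^{(0)})$. Since $G$ is topologically principal, so is $G[\Uu]$. Hence $(A[a],\Delta[a])$ is a Cartan pair with Weyl groupoid $G[\Uu]$. It is a graded pair because $a_mua_n\otimes\ee_{m,n}$ normalises $\Delta[a]$ whenever $u$ normalises $D$.

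By Lemmas~\ref{lem-cover} and~\ref{lem-field}, this pair is graded isomorphic to $(A\otimes\Kk,E)$ for a diagonal field $E$. The projection $1\otimes\ee_{1,1}$ is full in $A_e\otimes\Kk$, so Lemma~\ref{lem-column} with $\Lambda=\{e\}$ shows that $(A\otimes\Kk)(1\otimes\ee_{1,1})$ is an $\{e\}$-equivalence between $(A\otimes\Kk,E)$ and $(A,D)$. The Weyl groupoid of $(A\otimes\Kk\otimes\Kk,E\otimes\Cc)$ is $G[\Uu]\times\Rr$, and these groupoids are pairwise non-isomorphic.
\end{proof}

Li \cite{Li} constructed continuum many non-conjugate $C^*$-diagonals in large classes of classifiable $C^*$-algebras. For stable algebras, we obtain non-uniqueness of Cartan subalgebras with no simplicity or nuclearity hypothesis, and within a single equivalence class of Weyl groupoids.

\begin{cor}
Let $A$ be a separable stable $C^*$-algebra with a Cartan subalgebra $D$ whose spectrum is not totally disconnected. Then $A$ has $2^{\aleph_0}$ Cartan subalgebras, no two of which are conjugate by an automorphism of $A$, whose Weyl groupoids are all equivalent to that of $D$.
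\end{cor}

\begin{proof}
Apply Theorem~\ref{thm-dichotomy}(2) with $\Gamma$ trivial, and transport the resulting subalgebras along an isomorphism $A\otimes\Kk\cong A$. Their Weyl groupoids have the form $G[\Uu]$, where $G$ is the Weyl groupoid of $D$.
\end{proof}

\end{document}
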